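\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Cliques in graphs below the Heawood bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every graph on a surface of Euler genus at least $10^5$ has chromatic number at most $(h+\omega)/2$, where $h$ is the Heawood number of the surface and $\omega$ is the clique number of the graph. This is the analogue for surfaces of Reed's conjecture, and it extends the clique bounds given by theorems of Dirac and \v{S}krekovski to all chromatic numbers. For $\omega$ somewhat larger than $\sqrt h$, the inequality is sharp up to a lower-order term, whose order we determine. For $\omega = h^\gamma$ with $1/s<\gamma<1/(s-1)$, we show that the largest possible chromatic number is $(1+o(1))h/s$.
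\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed surface of Euler genus $g\geq 1$, and put
$$H=\frac{7+\sqrt{1+24g}}{2},\qquad h=\lfloor H\rfloor .$$
We call $h$ the \emph{Heawood number} of $\Sigma$. Every graph embeddable in $\Sigma$ is $h$-colorable \cite{Heawood}, and the complete graph $K_h$ embeds in $\Sigma$ unless $\Sigma$ is the Klein bottle \cite{Ringel}. Two further results show that a graph cannot come very close to this bound without containing a large clique. We write $G_1+G_2$ for the join of two graphs.

\begin{theorem}[Dirac \cite{Dirac}, Albertson and Hutchinson \cite{AH}]
Every $h$-chromatic graph embeddable in $\Sigma$ contains $K_h$.
\label{thm-dirac}
\end{theorem}

\begin{theorem}[\v{S}krekovski \cite{Skrekovski}]
If $g\geq 5$ and $g\neq 6,9$, then every $(h-1)$-chromatic graph embeddable in $\Sigma$ contains $K_{h-1}$ or $K_{h-4}+C_5$. If $c\geq 1$ is fixed and $g$ is sufficiently large, then every $(h-c)$-chromatic graph embeddable in $\Sigma$ has an $(h-c)$-chromatic subgraph on at most $h+1$ vertices.
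\label{thm-skrek}
\end{theorem}

Sun \cite{Sun} recently determined the surfaces in which $K_{h-4}+C_5$ embeds, settled the cases $g=6,9$, and asked for a similar description at chromatic number $h-2$. At the opposite extreme, Gimbel and Thomassen \cite{GT} studied graphs of bounded clique number, and showed that triangle-free graphs need at most $g^{1/3+o(1)}$ colors, with the exponent best possible. Both lines of work are special cases of one problem:

\begin{question}
What is the largest chromatic number $f(\Sigma,w)$ of a graph that embeds in $\Sigma$ and has clique number at most $w$?
\end{question}

Our main result says that the chromatic number is never more than halfway from the clique number to the Heawood number.

\begin{theorem}
Let $G$ be a graph embeddable in $\Sigma$. If $g\geq 10^5$, or if $\omega(G)\geq 40$, then
$$\chi(G)\leq \frac{h+\omega(G)}{2}.$$
\label{thm-main}
\end{theorem}

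Equivalently, on these surfaces every $(h-c)$-chromatic graph contains $K_{h-2c}$, for all $c<h/2$ at once. Some hypothesis is necessary: the cube of the $11$-cycle embeds in the torus (see \cite{Thomassen}), where $h=7$, and it has $\chi=6$ and $\omega=4$.

Reed \cite{Reed} conjectured that every graph satisfies $\chi\leq\lceil(\Delta+1+\omega)/2\rceil$. Theorem \ref{thm-main} has the same form, with Heawood's bound in place of the greedy bound $\Delta+1$. Partial results on Reed's conjecture, such as the recent bound $\lceil(3(\Delta+1)+\omega)/4\rceil$ in \cite{Palette}, do not apply directly, since the genus does not bound the maximum degree. The closest earlier work is that of Kelly and Postle, who conjectured \cite{KP-local} that $\Delta$ can be replaced by the maximum average degree. They proved \cite{KP-density} a version of this with weight $\varepsilon=2.6\cdot 10^{-10}$ on $\omega$, provided that $\omega$ is not too close to the maximum average degree. For surfaces, this gives a bound of roughly $(1-\varepsilon)h+\varepsilon\omega$. The weight $1/2$ in Theorem \ref{thm-main} is optimal, and we can identify the next term.

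\begin{theorem}
There are constants $c_0,c_1,c_2>0$ with the following property. If $w\geq 2$ and $d=h-w\geq c_0$, then
$$f(\Sigma,w)\leq \frac{h+w}{2}-c_1\sqrt{d\log d}.$$
If, in addition, $w\geq c_2\sqrt{h\log h}$, then
$$f(\Sigma,w)\geq \frac{h+w}{2}-c_2\sqrt{d\log d}.$$
\label{thm-second}
\end{theorem}

The cases of equality in Theorem \ref{thm-main} come from exactly the graphs of Dirac and \v{S}krekovski, so the results of \cite{Sun} tell us on which large surfaces the second case occurs.

\begin{corollary}
Let $g$ be sufficiently large. A graph $G$ embeddable in $\Sigma$ has $\chi(G)=(h+\omega(G))/2$ if and only if either
\begin{itemize}
\item $G$ contains $K_h$, or
\item $G$ contains $K_{h-4}+C_5$ and $\omega(G)=h-2$.
\end{itemize}
\label{cor-equality}
\end{corollary}

As $w$ decreases past $h^{1/2},h^{1/3},\dotsc$, the function $f(\Sigma,w)$ descends in steps.

\begin{theorem}
Fix an integer $s\geq 2$ and a real number $\gamma$ with $1/s<\gamma<1/(s-1)$. As $g\to\infty$,
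$$f(\Sigma,\lfloor h^\gamma\rfloor)=\frac hs+h^{(s-1)\gamma+o(1)}.$$
\label{thm-steps}
\end{theorem}

The upper bounds depend on the surface only through Euler's formula. In particular, our proof also strengthens the elementary fact that a graph has at least $\binom{\chi}{2}$ edges:

\begin{theorem}
Every graph with $\chi\geq 390$ or $\omega\geq 40$ has at least $\binom{2\chi-\omega}{2}$ edges.
\label{thm-edges}
\end{theorem}

Section \ref{sec-degree} gives a lower bound on the degrees in a critical graph, using matchings in its complement. Theorems \ref{thm-main} and \ref{thm-edges} are proven across Sections \ref{sec-large} and \ref{sec-remaining}. We prove Theorem \ref{thm-second} and Corollary \ref{cor-equality} in Section \ref{sec-second}, and Theorem \ref{thm-steps} in Section \ref{sec-steps}.

\section{Background}

All graphs are finite and simple. We use $n(G)$, $m(G)$, $\delta(G)$, and $\alpha(G)$ for the number of vertices, the number of edges, the minimum degree, and the independence number of $G$, omitting the argument when it is clear. For a set $I$ of vertices, $\deg(I)$ is the sum of their degrees. Define
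$$\Phi(G)=m(G)-3n(G),\qquad T(z)=\frac{z(z-7)}{2}.$$
Then $\Phi(K_n)=T(n)$ and $T(z)-T(z-2)=2z-9$, and $T$ is increasing for $z\geq 4$. In this notation, the usual consequence of Euler's formula reads as follows.

\begin{proposition}
If $G$ has at least three vertices and embeds in $\Sigma$, then $\Phi(G)\leq 3g-6=T(H)$.
\label{prop-euler}
\end{proposition}

We call $G$ \emph{$k$-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. Every $k$-chromatic graph has an induced $k$-critical subgraph. A $k$-critical graph has $\delta\geq k-1$, and deleting a nonempty independent set from it lowers the chromatic number by exactly one. If a join is critical, then so are its factors. In an optimal coloring of any graph, the color classes of size one form a clique, so
\begin{equation}
n\geq 2\chi-\omega.
\label{eq-order}
\end{equation}

\begin{theorem}[Gallai \cite{Gallai}]
A $k$-critical graph with connected complement has at least $2k-1$ vertices.
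\label{thm-gallai}
\end{theorem}

The \emph{deficiency} of a graph $F$ is the number of vertices missed by a maximum matching. Let $D$ be the set of vertices that are missed by at least one maximum matching, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C$ be the set of all other vertices. We call $(D,A,C)$ the \emph{Gallai--Edmonds decomposition} of $F$.

\begin{theorem}[see Lov\'asz and Plummer \cite{LP}]
If $F$ has deficiency $s$, then $F[D]$ has $|A|+s$ components, each of odd order. Every maximum matching of $F$ contains a perfect matching of $F[C]$.
\label{thm-ge}
\end{theorem}

The Ramsey number $R(s,t)$ is the least $N$ such that every graph on $N$ vertices has an independent set of size $s$ or a clique of size $t$. We need the following estimates.

\begin{theorem}[Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}, Kim \cite{Kim}]
Every triangle-free graph on $N$ vertices has $\alpha=\Omega(\sqrt{N\log N})$. For all large $N$, there is such a graph with $\alpha\leq 9\sqrt{N\log N}$.
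\label{thm-r3}
\end{theorem}

\begin{theorem}[Erd\H{o}s and Szekeres \cite{ES}, Brada\v{c} \cite{Bradac}]
For each fixed $s\geq 2$, we have $R(s,t)=t^{s-1+o(1)}$ as $t\to\infty$.
\label{thm-rs}
\end{theorem}

\section{Matchings and degrees in critical graphs}\label{sec-degree}

Rabern \cite{Rabern} showed that every graph satisfies $n+\Delta\geq 4\chi-2\omega-1$. An inequality involving the maximum degree says little about the number of edges. We show that for critical graphs, almost the same inequality holds with the minimum degree. The proof rests on a lemma about perfect matchings.

\begin{lemma}
Let $F$ be a graph with a perfect matching, and let $X$ be a nonempty set of vertices. Suppose that $F-y-y'$ has no perfect matching whenever $y,y'\in X$ are adjacent. Then
$$|X|\leq \alpha(F)+\alpha(F[X])-1.$$
\label{lem-matching}
\end{lemma}

\begin{proof}
We induct on the number of vertices. For $W\subseteq V(F)$, write $\alpha(W)=\alpha(F[W])$ and $\beta(W)=\alpha(F[X\cap W])$. Choose $u\in X$, and let $(D,A,C)$ be the Gallai--Edmonds decomposition of $F-u$. This graph has deficiency $1$, so $F[D]$ has $|A|+1$ components, with vertex sets $D_1,D_2,\dotsc$. They are odd components of $F-Z$, where $Z=A\cup\{u\}$.

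Let $M$ be a perfect matching of $F$. Since $|Z|=|A|+1$, exactly one edge $t_iz_i$ of $M$ leaves each $D_i$, where $t_i\in D_i$, and the vertices $z_i$ make up all of $Z$. Thus $M$ restricts to a perfect matching on $C$ and on each set $B_i=D_i\setminus\{t_i\}$. If $W$ is one of these sets, then $F[W]$ and $X\cap W$ inherit the hypothesis, since a perfect matching of $F[W]-y-y'$ could be completed using $M$. By induction,
\begin{equation}
|X\cap W|\leq \alpha(W)+\beta(W)-1\qquad\text{whenever } X\cap W\neq\emptyset.
\label{eq-induct}
\end{equation}
The vertices $t_i$ and $z_i$ are not both in $X$, since they are matched by $M$. Hence
$$|X\cap(D_i\cup\{z_i\})|\leq 1+|X\cap B_i|\leq \alpha(D_i)+\beta(B_i),$$
where the last step is trivial if $X\cap B_i=\emptyset$ and follows from \eqref{eq-induct} otherwise.

No edges join two of the sets $C,D_1,D_2,\dotsc$. Therefore $\alpha(F)\geq\alpha(C)+\sum_i\alpha(D_i)$ and $\alpha(F[X])\geq\beta(C)+\sum_i\beta(B_i)$. If $X\cap C\neq\emptyset$, we finish by applying \eqref{eq-induct} to $C$. Suppose instead that $X\cap C=\emptyset$. For each $y\in D$, the graph $F-u-y$ has a perfect matching, so $u$ has no neighbor in $X\cap D$. It follows that $\alpha(F[X])\geq 1+\sum_i\beta(B_i)$, which again gives the result.
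\end{proof}

\begin{lemma}
Every $k$-critical graph satisfies $n+\delta\geq 4k-2\omega-2$. If it has $\alpha\leq 2$, then $\delta\geq 2k-\omega-2$.
\label{lem-degree}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of a $k$-critical graph $G$, and color $G-v$ with $k-1$ colors. Suppose that there are $s$ classes of size one, $p$ classes of size two, and $b$ larger classes. Let $U$ be the union of the classes of size at most two, let $F$ be the complement of $G[U]$, and let $X$ be the set of vertices in $U$ that are not adjacent to $v$ in $G$. Since $v$ has a neighbor in every class,
$$\deg(v)\geq s+2p-|X|+b,\qquad n\geq 1+s+2p+3b.$$
As $s+p+b=k-1$, these add up to
\begin{equation}
n+\deg(v)\geq 4k-3-(|X|+2s).
\label{eq-sum}
\end{equation}

The graph $G[U\cup\{v\}]$ is not $(s+p)$-colorable. In particular, the classes of size two form a maximum matching of $F$, so $F$ has deficiency $s$. Let $(D,A,C)$ be its Gallai--Edmonds decomposition. Every maximum matching of $F$ gives an $(s+p)$-coloring of $G[U]$, and $v$ cannot be added to any class of that coloring. This has two consequences:
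\begin{itemize}
\item No maximum matching misses a vertex of $X$, that is, $X\cap D=\emptyset$.
\item No maximum matching has an edge inside $X$. By Theorem \ref{thm-ge}, Lemma \ref{lem-matching} then applies to $F[C]$ and $X\cap C$, provided that this set is nonempty.
\end{itemize}

Choosing one vertex from each component of $F[D]$ gives a clique of $G$ of size $|A|+s$. We may add to it either the vertex $v$ or an independent set of $F[C]$. Therefore
$$|A|+s\leq\omega-1,\qquad |A|+s+\alpha(F[C])\leq\omega.$$
If $X\cap C=\emptyset$, then $|X|+2s\leq |A|+2s\leq 2\omega-2$. Otherwise,
$$|X|+2s\leq |A|+2\alpha(F[C])-1+2s\leq 2\omega-1.$$
The first assertion now follows from \eqref{eq-sum}.

If $\alpha(G)\leq 2$, then $b=0$ and $X$ is a clique of $G$. Thus $|X|+s\leq|A|+\alpha(F[C])+s\leq\omega$, and $\deg(v)=2(k-1)-(|X|+s)\geq 2k-\omega-2$.
\end{proof}

We also use a second lower bound on degrees, which comes from an argument of Fajtlowicz \cite{Fajtlowicz}.

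\begin{lemma}
In any graph, a maximum independent set $I$ satisfies $\deg(I)\geq 2n-\alpha(\omega+1)$.
\label{lem-faj}
\end{lemma}

\begin{proof}
Each vertex outside $I$ has a neighbor in $I$. Those whose only neighbor in $I$ is a given vertex $u$ form a clique together with $u$, since otherwise we could exchange $u$ for two of them. Hence $\deg(I)\geq 2(n-\alpha)-\alpha(\omega-1)$.
\end{proof}

\section{Graphs with large cliques}\label{sec-large}

Fix an integer $w\geq 2$. We call a $k$-critical graph $G$ \emph{admissible} if $\omega(G)\leq w\leq k$. For such a graph, define
$$r(G)=2k-w,\qquad x(G)=n(G)-r(G),\qquad \sigma(G)=\Phi(G)-T(r(G)).$$
By \eqref{eq-order}, we have $x\geq 0$. Our goal is to show that $\sigma\geq 0$, since Proposition \ref{prop-euler} will then give $r\leq h$. We do this by removing one independent set at a time, keeping $w$ fixed.

\begin{lemma}
Let $G$ be $k$-critical, where $k\geq 2$, and let $I$ be a nonempty independent set. Let $G'$ be an induced $(k-1)$-critical subgraph of $G-I$, and put $i=n(G)-|I|-n(G')$. Then
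$$\Phi(G)-\Phi(G')\geq \deg(I)-3|I|+\frac{i(k-7-|I|)}{2}.$$
\label{lem-delete}
\end{lemma}

\begin{proof}
Each of the $i$ vertices outside $I\cup V(G')$ has at least $k-1-|I|$ neighbors outside $I$. Hence $m(G)-m(G')\geq\deg(I)+i(k-1-|I|)/2$.
\end{proof}

If $G$ is admissible and $k>w$, then $G'$ is admissible as well. Writing $r=r(G)$ and $x=x(G)$, we obtain $x(G')=x+2-|I|-i$ and
\begin{equation}
\sigma(G)-\sigma(G')\geq \deg(I)-3|I|-2r+9+\frac{i(k-7-|I|)}{2}.
\label{eq-step}
\end{equation}
The deletions can stop once there are no independent triples left.

\begin{lemma}
Let $G$ be admissible with $k>w$, $r\geq 16$, and $\alpha\leq 2$. Then $x\geq 1$ and $\sigma\geq(x-1)(r-16)/2$.
\label{lem-terminal}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-degree}, $\delta\geq r-2$. If $x\geq 2$, then
$$2\sigma\geq(r+x)(r-8)-r(r-7)=(x-1)(r-8)-8\geq(x-1)(r-16).$$
Now suppose that $x\leq 1$. Then $\delta\geq n-3$, so each component of the complement of $G$ is a path or a cycle. The complement of a bipartite graph is perfect, and a perfect critical graph is complete. Thus every bipartite component is a single vertex. All other components are cycles of length $2\ell+1$ with $\ell\geq 2$, and there is at least one of these because $k>\omega$.

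A single vertex contributes $0$ to $n-2k+\omega$, and a cycle of length $2\ell+1$ contributes $\ell-1$. Since $n-2k+\omega\leq x\leq 1$, we conclude that $x=1$ and that $G$ is $K_{r+1}$ with the edges of a $5$-cycle removed. Hence $\sigma=T(r+1)-5-T(r)=r-8\geq 0$.
\end{proof}

For an independent set of size four, the right side of \eqref{eq-step} is positive once $w$ is large. For a triple, our estimates allow it to be negative when $x$ lies roughly between $w$ and $3w/2$. We compensate by proving a stronger inequality, in which a surplus is built up over the smaller values of $x$ and then spent on this interval.

\begin{proposition}
If $w\geq 40$, then every admissible graph satisfies $\sigma\geq 0$ and
$$\sigma\geq\frac{w}{75}\min\{x-1,w\}.$$
\label{prop-large}
\end{proposition}

\begin{proof}
Put $b=\lfloor w/2\rfloor$, $a=b-7$, and $L=w+b+1$. For integers $x\geq 0$, define
$$\eta(x)=\begin{cases}\min\{a,\,w-x-4\}&\text{if }2\leq x\leq L,\\ 0&\text{otherwise,}\end{cases}\qquad\qquad \psi(x)=\sum_{y=0}^{x}\eta(y).$$
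Summing the positive and negative terms separately, and using $b\geq 20$, we get
$$\psi(L)=a(w-6)-\binom a2-\binom{b+6}{2}\geq b^2-18b-1\geq\frac{b^2}{11}\geq\frac{w^2}{50}.$$
The function $\psi$ vanishes at $0$ and $1$, is concave on $[1,L]$, and is constant from $L$ onwards. Since $L-1\leq 3w/2$, it follows that $\psi(x)\geq 0$ and $\psi(x)\geq (w/75)\min\{x-1,w\}$. We also have $\eta(x)\leq a$ for all $x$, and
\begin{equation}
\eta(x)\leq\max\{w-x-4,\ 2x-3w-3\},
\label{eq-eta}
\end{equation}
because the second expression is nonnegative for $x>L$.

We prove that $\sigma\geq\psi(x)$ by induction on $k$. If $k=w$, then $r=w$ and $2\Phi\geq(w+x)(w-7)$, so $\sigma\geq x(w-7)/2\geq ax\geq\psi(x)$. Now let $k>w$, so that $r\geq w+2$ and $(k-11)/2\geq a$.

If $\alpha\leq 2$, then Lemma \ref{lem-terminal} gives $x\geq 1$ and $\sigma\geq a(x-1)\geq\psi(x)$.

If $\alpha\geq 4$, let $I$ be an independent set of size four, and take $G'$ and $i$ as in Lemma \ref{lem-delete}. Since $\deg(I)\geq 4(k-1)$, inequality \eqref{eq-step} yields $\sigma(G)-\sigma(G')\geq 2w-7+ia\geq(2+i)a$. By induction,
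$$\sigma(G)\geq\psi(x-2-i)+(2+i)a\geq\psi(x).$$

Finally, if $\alpha=3$, let $I$ be an independent triple. Now \eqref{eq-step} yields $\sigma(G)-\sigma(G')\geq u+ia$, where $u=\deg(I)-2r$. The bound $\delta\geq k-1$, Lemma \ref{lem-degree} in the form $\delta\geq r-x-2$, and Lemma \ref{lem-faj} give, respectively,
$$u\geq 2w-k-3,\qquad u\geq 2k-w-3x-6,\qquad u\geq 2x-3w-3.$$
Averaging the first two with weights $2/3$ and $1/3$ gives $u\geq w-x-4$. Thus $u\geq\eta(x)$ by \eqref{eq-eta}. By induction,
$$\sigma(G)\geq\psi(x-1-i)+ia+\eta(x)\geq\psi(x-1)+\eta(x)=\psi(x).\qedhere$$
\end{proof}

\section{The remaining cases}\label{sec-remaining}

When $w$ is small compared to $k$, each deletion gains so much that a crude estimate suffices at the end.

\begin{proposition}
Let $G$ be admissible with $k\geq\max\{10w,200\}$. Then either
\begin{itemize}
\item $\sigma(G)\geq k^2/50$, or
\item $G$ has an induced $j$-critical subgraph $G_j$ with $j>2k/5$, $\alpha(G_j)\leq 2$, and $\sigma(G)\geq\sigma(G_j)$.
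\end{itemize}
In both cases, $\sigma(G)\geq 0$.
\label{prop-small}
\end{proposition}

\begin{proof}
Let $j_0=\lceil 2k/5\rceil$ and $G_k=G$. Suppose that we have found an induced $j$-critical subgraph $G_j$ with $j>j_0$ and $\alpha(G_j)\geq 3$. Choose an independent set $I$ in $G_j$ of size $\min\{\alpha(G_j),5\}$, and let $G_{j-1}$ be an induced $(j-1)$-critical subgraph of $G_j-I$. Put $y_j=4j-11w-21$, and note that $y_j\geq k/2-21\geq 79$. We claim that
\begin{equation}
\sigma(G_j)-\sigma(G_{j-1})\geq y_j/5.
\label{eq-gain}
\end{equation}
The last term of \eqref{eq-step} is nonnegative, so the left side of \eqref{eq-gain} is at least $\deg(I)-3|I|-4j+2w+9$. If $|I|\leq 4$, then $I$ is a maximum independent set, and with $n=n(G_j)$, Lemmas \ref{lem-faj} and \ref{lem-degree} give
$$\deg(I)\geq 2n-|I|(w+1),\qquad \deg(I)\geq|I|(4j-2w-2-n).$$
We combine these so as to eliminate $n$.
\begin{itemize}
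\item If $|I|=3$, then $5\deg(I)\geq 24j-21w-21$, and the gain is at least $y_j/5$.
\item If $|I|=4$, then $3\deg(I)\geq 16j-16w-16$, and the gain is at least $(y_j+w-4)/3\geq y_j/5$.
\item If $|I|=5$, we use $\deg(I)\geq 5(j-1)$ instead, and the gain is at least $j+2w-11\geq y_j/5$.
\end{itemize}
This proves \eqref{eq-gain}.

If we reach a graph $G_j$ with $j>j_0$ and $\alpha(G_j)\leq 2$, then the second outcome holds, and $\sigma(G_j)\geq 0$ by Lemma \ref{lem-terminal}. Otherwise we reach $G_{j_0}$. This graph has at least $r_0=2j_0-w$ vertices and minimum degree at least $j_0-1$, so
$$\sigma(G_{j_0})\geq\frac{r_0(j_0-7)-r_0(r_0-7)}{2}\geq -j_0^2.$$
Summing \eqref{eq-gain}, and using $w\leq 0.1k$ and $0.4k\leq j_0\leq 0.4k+1$, we find that
\begin{align*}
\sigma(G)&\geq -j_0^2+\frac25(k^2-j_0^2)-\frac{(11w+21)(k-j_0)}{5}\\
&\geq 0.044k^2-3.64k-1.4\ \geq\ k^2/50.\qedhere
\end{align*}
\end{proof}

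Propositions \ref{prop-large} and \ref{prop-small} together cover all the cases that we need.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-edges}]
Put $k=\chi(G)$, $w=\omega(G)$, and $r=2k-w$, and suppose that $w\geq 40$ or $k\geq 390$. Let $G_0$ be an induced $k$-critical subgraph of $G$. If $w\geq 40$, we apply Proposition \ref{prop-large}. Otherwise $k\geq 10w$, and we apply Proposition \ref{prop-small}. In either case, $\Phi(G_0)\geq T(r)$. Since $n(G_0)\geq r$, we get $m(G)\geq T(r)+3r=\binom r2$, which is Theorem \ref{thm-edges}. If $G$ embeds in $\Sigma$, then Proposition \ref{prop-euler} gives $T(r)\leq T(H)$, so $r\leq h$.

The only case of Theorem \ref{thm-main} left is where $g\geq 10^5$ and $k\leq 389$. Here $h\geq 778\geq 2k$, and there is nothing to prove.
\end{proof}

\section{The second-order term}\label{sec-second}

The lower bound in Theorem \ref{thm-second} uses only subgraphs of $K_h$.

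\begin{construction}
Let $d=h-w$ be large, put $t=\lceil 20\sqrt{d\log d}\rceil$, and suppose that $w\geq t$. By Theorem \ref{thm-r3}, there is a triangle-free graph on $d+t$ vertices with independence number at most $t$. Join its complement to $K_{w-t}$.
\label{con-join}
\end{construction}

The resulting graph has $h$ vertices, so it embeds in $\Sigma$. Its clique number is at most $w$, and its chromatic number is at least $w-t+(d+t)/2=(h+w-t)/2$.

For the upper bound, we need to improve \eqref{eq-order}. Much more precise results of this kind, for graphs with $\chi>n/2$, are due to Bir\'o, F\"uredi, and Jahanbekam \cite{BFJ} and to Gy\'arf\'as, Seb\H{o}, and Trotignon \cite{GST}. We include a short proof of the version we use. All implied constants in this section are absolute.

\begin{lemma}
If $G$ is admissible and $e=k-w\geq 2$, then $x(G)=\Omega(\sqrt{e\log e})$.
\label{lem-x}
\end{lemma}

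\begin{proof}
Delete a maximal family of disjoint independent triples from $G$, say $q$ of them. The complement $F$ of what remains is triangle-free. Let it have matching number $\nu$, deficiency $s$, and Gallai--Edmonds decomposition $(D,A,C)$. Then $n=3q+2\nu+s$ and $k\leq q+\nu+s$, so $x\geq q+w-s$.

Let $U$ consist of $C$ and of the components of $F[D]$ with more than one vertex. Each such component has at least three vertices and no triangle, so its independence number is at least $2$. Taking maximum independent sets in $F[C]$ and in all $|A|+s$ components of $F[D]$, we obtain $w\geq|A|+s+\alpha(F[U])/2$. Hence
$$x\geq q+|A|+\alpha(F[U])/2.$$
Every edge of $F$ meets $A$ or lies in $U$, and $s\leq w$, so $e\leq q+\nu\leq q+|A|+|U|/2$. Thus either $q+|A|\geq e/2$ or $|U|\geq e$. In the first case we are done, and in the second we apply Theorem \ref{thm-r3} to $F[U]$.
\end{proof}

\begin{proposition}
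If $G$ is admissible and $e=k-w$ is sufficiently large, then $\sigma(G)=\Omega(k\sqrt{e\log e})$.
\label{prop-surplus}
\end{proposition}

\begin{proof}
If $k\leq 10w$, then $w\geq 40$, and the claim follows from Proposition \ref{prop-large} and Lemma \ref{lem-x}. If $k>10w$, we apply Proposition \ref{prop-small}. Its first outcome is more than enough. In the second, $j-w\geq 0.3k$ and $r(G_j)\geq 0.7k$, so Lemmas \ref{lem-terminal} and \ref{lem-x} give $\sigma(G)\geq\sigma(G_j)=\Omega(k\sqrt{k\log k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}]
The lower bound follows from Construction \ref{con-join}, with $c_2=21$. For the upper bound, let $G$ be a $k$-critical graph embeddable in $\Sigma$ with $\omega(G)\leq w$. If $k-w\leq d/4$, then $k\leq(h+w)/2-d/4$, which suffices. Otherwise $G$ is admissible and $k\geq h/4$, so Proposition \ref{prop-surplus} gives $\sigma(G)=\Omega(h\sqrt{d\log d})$. In particular $r=2k-w\leq h$, and by Proposition \ref{prop-euler},
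$$\sigma(G)\leq T(h+1)-T(r)\leq(h+1-r)h.$$
Therefore $h+w-2k=h-r=\Omega(\sqrt{d\log d})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-equality}]
In both listed cases, $\chi(G)\geq(h+\omega(G))/2$, so equality holds by Theorem \ref{thm-main}. Conversely, suppose that $k=\chi(G)$ and $w=\omega(G)$ satisfy $2k-w=h$. If $k=h$, then $w=h$, so assume that $k<h$. Theorem \ref{thm-second} shows that $h-k\leq h-w<c_0$. By Theorem \ref{thm-skrek}, $G$ then has a $k$-critical subgraph $G_0$ on at most $h+1$ vertices.

Write $G_0$ as a join of critical graphs with connected complements, and let the $i$th factor have order $n_i$, chromatic number $k_i$, and clique number $\omega_i$. Then
\begin{equation}
\sum_i(n_i-2k_i+\omega_i)\leq n(G_0)-2k+w\leq 1.
\label{eq-factors}
\end{equation}
A factor $K_1$ contributes $0$ to the sum. By Theorem \ref{thm-gallai}, any other factor contributes at least $1$, with equality only if it is triangle-free and $n_i=2k_i-1$. In that case, deleting a vertex and its neighbors leaves at most $k_i-1$ vertices, which need at least $k_i-1$ colors. They form a clique, so $k_i\leq 3$ and the factor is $C_5$.

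Since $w=2k-h<k$, the graph $G_0$ is not complete. Thus $G_0=K_{k-3}+C_5$, and equality holds throughout \eqref{eq-factors}. This gives $w=k-1$, and hence $k=h-1$.
\end{proof}

\section{Smaller cliques}\label{sec-steps}

The method of deleting independent sets also gives an upper bound with leading term $h/s$, for each $s$.

\begin{proposition}
For each $s\geq 2$, there is a constant $c_s'$ such that, for all $\Sigma$ and all $w\geq 2$,
$$f(\Sigma,w)\leq\frac hs+c_s'\,R(s,w+1).$$
\label{prop-steps}
\end{proposition}

\begin{proof}
Put $R=R(s,w+1)$. Implied constants in this proof depend only on $s$. We claim that every $j$-critical graph with $\omega\leq w$ has a nonempty independent set $I$ with
$$|I|\leq s^2\qquad\text{and}\qquad\deg(I)\geq s^2j-O(R).$$
If $\alpha\geq s^2$, then any independent set of size $s^2$ will do. Otherwise, let $I$ be a maximum independent set. For each $J\subseteq I$ with $|J|<s$, consider the vertices outside $I$ whose set of neighbors in $I$ is exactly $J$. They contain no independent set of size $s$, since it could replace $J$. There are therefore fewer than $R$ of them. It follows that all but $O(R)$ vertices have at least $s$ neighbors in $I$, and so $\deg(I)\geq sn-O(R)$. Moreover, we can remove independent sets of size $s$ from the graph until fewer than $R$ vertices remain, which shows that $j\leq n/s+R$. This proves the claim.

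Now let $G$ be a $k$-critical graph embeddable in $\Sigma$ with $\omega(G)\leq w$. We may assume that $k>j_0=s^2+7$. Apply the claim and Lemma \ref{lem-delete} for $j=k,k-1,\dotsc,j_0+1$. The $j_0$-critical graph at the end has minimum degree at least $6$, and hence has $\Phi\geq 0$. Therefore
$$\frac{h^2}{2}\geq T(H)\geq\Phi(G)\geq\sum_{j=j_0+1}^{k}\bigl(s^2j-O(R)\bigr)\geq\frac{(sk)^2}{2}-O(Rk),$$
which implies that $sk\leq h+O(R)$.
\end{proof}

\begin{construction}
Put $t=\lfloor w/2\rfloor+1$ and $N=R(s,t)-1$, and suppose that $N\leq h<R(s+1,t)$. Take a $K_t$-free graph on $N$ vertices with $\alpha\leq s-1$ and a $K_t$-free graph on $h-N$ vertices with $\alpha\leq s$, and form their join.
\label{con-steps}
\end{construction}

This graph has $h$ vertices, clique number at most $w$, and chromatic number at least
$$\frac{N}{s-1}+\frac{h-N}{s}=\frac hs+\frac{N}{s(s-1)}.$$

\begin{proof}[Proof of Theorem \ref{thm-steps}]
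Let $w=\lfloor h^\gamma\rfloor$. By Theorem \ref{thm-rs}, both $N$ and $R(s,w+1)$ equal $h^{(s-1)\gamma+o(1)}$, while $R(s+1,t)=h^{s\gamma+o(1)}$. Since $(s-1)\gamma<1<s\gamma$, Construction \ref{con-steps} applies for large $g$ and gives a subgraph of $K_h$, which embeds in $\Sigma$. Proposition \ref{prop-steps} supplies the matching upper bound.
\end{proof}

\section{Conclusion}

We showed that on all but finitely many surfaces, lowering the chromatic number by one from the Heawood bound lowers the guaranteed clique size by at most two. Theorems \ref{thm-second} and \ref{thm-steps} determine $f(\Sigma,w)$ asymptotically for $w=\lfloor h^\gamma\rfloor$ whenever $0<\gamma<1$ is not the reciprocal of an integer, and for all $w\geq c_2\sqrt{h\log h}$. Near the thresholds $w=h^{1/s}$, sharper answers seem to require sharper bounds on Ramsey numbers.

The constant $10^5$ has not been optimized, and it would be interesting to find the full list of surfaces on which the inequality of Theorem \ref{thm-main} fails. Our arguments do not address the classification of the $(h-1)$-critical graphs for Euler genus $3$ and $4$, which was left open in \cite{Sun}.

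Finally, B\"ohme, Mohar, and Stiebitz \cite{BMS} extended Dirac's theorem to list coloring. Does Theorem \ref{thm-main} hold for the list chromatic number as well? Our induction removes one color class at a time, so a different approach would be needed.

\end{document}
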